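\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
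\newcommand{\HH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}

\title[Decompositions are detected on fibres]{Semi-orthogonal decompositions are detected on fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergh and Schn\"urer proved that a sequence of relative Fourier--Mukai transforms gives a semi-orthogonal decomposition as soon as it does so after a faithfully flat base change. We show that, for quasi-separated algebraic stacks, any surjective derived base change suffices. For stacks which are tame over an arbitrary base we also remove all perfectness assumptions: decompositions given by pseudo-coherent kernels on proper correspondences are detected on geometric fibres. This holds although orthogonality of two such transforms is not a fibrewise condition, even over a discrete valuation ring.
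\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many semi-orthogonal decompositions live over a base $S$ and are easy to establish once $S$ has been replaced by something simpler. The conservative descent theorem of Bergh and Schn\"urer \cite[Theorem~6.1]{BS} justifies such a reduction along a faithfully flat morphism $S'\to S$. It applies to transforms with perfect kernels on proper and perfect correspondences, subject to further conditions which control their right adjoints. The simplest base is a field. The aim of this article is to reduce all the way to fields, and to do without the conditions which provide the adjoints.

There are two obstacles. Over a non-noetherian ring, passage to the residue fields is not conservative. Moreover, a transform whose kernel is only pseudo-coherent need not have an adjoint which commutes with base change. The second obstacle is serious: in Example~\ref{e:dvr} we give two transforms over a discrete valuation ring which are semi-orthogonal on both fibres without being semi-orthogonal.

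Our main point is that fullness repairs this defect. If the transforms give a decomposition of every fibre, then the projection functors of the fibres satisfy uniform cohomological bounds, and these bounds force well-behaved projection functors to exist over the base.

Let us say that functors $\Phi_i\colon\cA_i\to\cT$, for $1\le i\le n$, \emph{decompose} $\cT$ if they are fully faithful and $\cT=\langle\im\Phi_1,\dots,\im\Phi_n\rangle$ is a semi-orthogonal decomposition. The abstract form of our result concerns \emph{moderate} dg algebras (Definition~\ref{d:moderate}). These include all dg algebras without cohomology in positive degrees, and the dg algebras attached to quasi-compact and quasi-separated schemes.

\begin{mtheorem}[see Theorem~\ref{t:abstract}]\label{A}
Let $R$ be a commutative ring and let $B,B_1,\dots,B_n$ be moderate dg $R$-algebras. Let $\Phi_i\colon\D(B_i)\to\D(B)$ be given by a bimodule which is almost perfect over $B_i$ and over $B$. Then $\Phi_1,\dots,\Phi_n$ decompose $\D(B)$ if and only if their base changes decompose $\D(B\otimes_R\kappa(\fp))$ for every prime $\fp$ of $R$.
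\end{mtheorem}

In geometry we consider \emph{proper transforms} (Definition~\ref{d:transform}). These are functors $q_*(\cK\otimes p^*(-))$, where $Z\xleftarrow{p}K\xrightarrow{q}X$ are proper, concentrated and pseudo-coherent morphisms and $\cK$ is any pseudo-coherent complex. For noetherian schemes, this allows every proper correspondence and every kernel in $\D^-_{\mathrm{coh}}(K)$. Base changes are always derived, and are denoted by a prime. We call a morphism \emph{tame} if it is concentrated and has finite inertia; every quasi-compact, quasi-separated and representable morphism is tame.

\begin{mtheorem}[see Theorem~\ref{t:tame}]\label{B}
Let $Z_1,\dots,Z_n$ and $X$ be tame over an algebraic stack $S$, and let $\Phi_i\colon\Dqc(Z_i)\to\Dqc(X)$ be proper transforms over $S$. Let $S'\to S$ be a surjective morphism from a scheme. If $\Phi'_1,\dots,\Phi'_n$ decompose $\Dqc(X')$, then $\Phi_1,\dots,\Phi_n$ decompose $\Dqc(X)$. In particular, it suffices to check the geometric fibres.
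\end{mtheorem}

Here nothing is assumed to be noetherian, the stacks need not be flat, proper or of finite type over $S$, and the kernels may be unbounded. If the kernels have finite Tor-dimension over the $Z_i$, then we can allow arbitrary stabilizers, and the individual conditions descend separately.

\begin{mtheorem}[see Theorem~\ref{t:torfinite}]\label{C}
Let $Z_1,\dots,Z_n$ and $X$ be algebraic stacks over an algebraic stack $S$, and let $\Phi_i\colon\Dqc(Z_i)\to\Dqc(X)$ be proper transforms whose kernels locally have finite Tor-dimension over $Z_i$. Let $u\colon S'\to S$ be a surjective morphism of algebraic stacks. Assume that the $Z_i$ and $X$ are quasi-separated, or that $S$ is locally noetherian, or that $u$ is flat.
\begin{enumerate}
\item If $\Phi_i'$ is fully faithful, then so is $\Phi_i$, and $\im\Phi_i$ is admissible.
\item If $\im\Phi'_1,\dots,\im\Phi'_n$ is semi-orthogonal, then so is $\im\Phi_1,\dots,\im\Phi_n$.
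\item If the $\Phi_i'$ decompose $\Dqc(X')$, then the $\Phi_i$ decompose $\Dqc(X)$.
\end{enumerate}
\end{mtheorem}

Theorem~\ref{C} contains \cite[Theorem~6.1]{BS}. Surjectivity is the weakest possible general assumption on $u$ (Example~\ref{e:easy}).

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item Li \cite{Li} works with the descent theorem of \cite{BS} without the requirement that pseudo-coherent complexes be preserved. Antieau--Elmanto \cite{AE} prove that decompositions satisfy effective fppf descent; see also \cite{BOR}. These results concern flat covers.
\item Kuznetsov \cite[\S2]{Ku} studies decompositions for varieties by means of Tor-independent base changes. Fibrewise criteria for exceptional collections appear in \cite[\S3]{BLMNPS}, and for transforms between smooth families in \cite[Theorem~5.7]{Kr}.
\item A fibrewise criterion for full faithfulness and for equivalences is stated in \cite[Proposition~2.15]{HLS}. It is proved in \cite[Theorem~1.2]{GLMP} for proper flat families of noetherian schemes and kernels which are relatively perfect over both factors, and in \cite{GL} for algebraic spaces. Hall--Priver \cite[Proposition~5.7]{HP} treat full faithfulness for perfect kernels on stacks.
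\item For proper flat families of noetherian algebraic spaces, Guisado Villalgordo and Lank \cite{GL} also treat equivalences with arbitrary bounded coherent kernels. This concerns the case $n=1$ of Theorem~\ref{B}. An equivalence preserves compact objects, whereas the embedding of a component need not; this is the difficulty for $n>1$.
\end{enumerate}
\end{remark}

\begin{remark}
The finiteness notions in Theorem~\ref{A} are modelled on Neeman's theory of approximable categories \cite{N18}, and the induction on the base ring follows the pattern of Thomason's proof of the tensor nilpotence theorem \cite{Th}. The proof of Theorem~\ref{C} follows the strategy of \cite{BS}, with left adjoints in place of right adjoints. We do not know whether tameness can be removed from Theorem~\ref{B}, or whether Theorem~\ref{C} holds when all three of its alternative assumptions fail.
\end{remark}

\subsection{Outline}
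Section~\ref{s:prelim} collects facts about algebraic stacks, and Section~\ref{s:transforms} introduces proper transforms and their left adjoints. Section~\ref{s:ap} concerns finiteness conditions for dg modules. Theorem~\ref{A} is proved in Section~\ref{s:abstract}. In Section~\ref{s:applications} we prove Theorems~\ref{B} and~\ref{C} and give the counterexamples.

\section{Preliminaries}\label{s:prelim}

Derived categories are regarded as stable $\infty$-categories, the grading is cohomological, and functors, tensor products and fibre products are derived. We write $\Hom$ for morphisms in the homotopy category. A functor is \emph{continuous} if it preserves colimits.

A sequence of subcategories $\cT_1,\dots,\cT_n$ is \emph{semi-orthogonal} if $\Hom(\cT_i,\cT_j)=0$ for $i>j$. It is a \emph{semi-orthogonal decomposition} if in addition its triangulated hull is the whole category. The image of a continuous fully faithful functor between presentable stable categories is right admissible. So is the hull of a semi-orthogonal sequence of such images; in particular, this hull is closed under direct sums and summands.

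\subsection{Concentrated and tame morphisms}
Algebraic stacks are as in \cite{SP}, with no separation assumptions. Derived stacks only occur as their base changes. The category $\Dqc(Y)$ is the limit of the categories $\D(A)$ over all $\Spec A\to Y$. Its standard t-structure is left complete, and for an ordinary stack its homotopy category is the one used in \cite{BS}.

A stack is \emph{concentrated} if it is quasi-compact, quasi-separated and of finite cohomological dimension. Its compact complexes are then exactly the perfect ones. A morphism $f$ is concentrated if its base changes to affine schemes are concentrated stacks. In this case $f_*$ is continuous, satisfies the projection formula and commutes with arbitrary derived base change; see \cite[\S\S2, 4]{HR17} and \cite[\S4]{HL}.

A proper concentrated morphism has finite diagonal, and so is tame. Indeed, its diagonal is proper. A stabilizer of positive dimension would contain a non-zero abelian variety, whose classifying stack would then have finite cohomological dimension, contradicting \cite[Theorem~B]{HR15}. The same theorem shows that the stabilizers of a tame morphism are linearly reductive.

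We use the following three results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $Y$ is quasi-compact with quasi-finite and separated diagonal, then $\Dqc(Y)$ has a single compact generator \cite[Theorem~A]{HR17}. This applies to stacks which are tame over an affine scheme.
\item\label{F2} If $f$ is proper, tame and pseudo-coherent, then $f_*$ preserves pseudo-coherent complexes \cite[Theorem~1.1]{HL}.
\item\label{F3} A quasi-compact and quasi-separated algebraic stack admits an affine morphism to a stack of finite presentation over $\mathbb Z$ \cite{R23}.
\end{enumerate}

\subsection{Pseudo-coherent complexes}
If $Y$ is quasi-compact and quasi-separated and $P$ is pseudo-coherent on $Y$, then $\Hom(P,-)$ commutes with filtered colimits of uniformly bounded below complexes. This follows from the affine case by smooth descent. The next lemma is our substitute for compact generation.

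\begin{lemma}\label{l:generate}
If $Y$ is a quasi-compact and quasi-separated algebraic stack, then the pseudo-coherent complexes generate $\Dqc(Y)$ as a localizing subcategory.
\end{lemma}

\begin{proof}
We must show that every $F\ne0$ receives a non-zero map from a pseudo-coherent complex. Affine push-forward is conservative, so by \ref{F3} we may assume that $Y$ is noetherian. We may also assume that $\HH^0F\neq0$. Put $F_r=\tau^{\ge-r}\tau^{\le0}F$ and choose a non-zero coherent subsheaf $P_0\subset F_0$.

Suppose given $P_r\to F_r$, where $P_r$ has coherent cohomology in degrees $[-r,0]$. Every quasi-coherent sheaf is the filtered union of its coherent subsheaves. Hence the composite $P_r\to F_r\to(\HH^{-r-1}F)[r+2]$ factors through $H[r+2]$ for some coherent subsheaf $H$. Put $P_{r+1}=\fib(P_r\to H[r+2])$. We obtain a map $P_{r+1}\to F_{r+1}$ whose truncation is $P_r\to F_r$. By left completeness, $P=\lim P_r$ satisfies $\tau^{\ge-r}P=P_r$. Thus $P$ is pseudo-coherent, and $P\to\tau^{\le0}F\to F$ is non-zero on $\HH^0$.
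\end{proof}

\section{Proper transforms}\label{s:transforms}

\begin{definition}\label{d:transform}
A \emph{proper transform} over an algebraic stack $S$ consists of proper, concentrated and pseudo-coherent morphisms $Z\xleftarrow{p}K\xrightarrow{q}X$ of algebraic stacks over $S$ and a pseudo-coherent complex $\cK$ on $K$. We denote it by the associated functor
\[
\Phi=q_*(\cK\otimes p^*(-))\colon\Dqc(Z)\to\Dqc(X).
\]
It is \emph{Tor-finite} if $\cK$ locally has finite Tor-dimension over $Z$.
\end{definition}

A Fourier--Mukai transform in the sense of \cite[Definition~3.3]{BS} is a Tor-finite proper transform, since $p$, $q$ and $\cK$ are then perfect.

Pulling back the data along any morphism $S'\to S$ gives a continuous functor $\Phi'\colon\Dqc(Z')\to\Dqc(X')$. If $w\colon Z'\to Z$ and $v\colon X'\to X$ are the projections, then base change for $q_*$ gives $v^*\Phi\cong\Phi'w^*$.

\begin{definition}\label{d:coherent}
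A continuous functor $\Theta\colon\Dqc(Y)\to\Dqc(W)$ is \emph{locally coherent} if for every quasi-compact open $V\subset W$ there is a quasi-compact open $U\subset Y$ with the following property: if $F|_U$ is zero (resp.\ pseudo-coherent), then $(\Theta F)|_V$ is zero (resp.\ pseudo-coherent).
\end{definition}

Locally coherent functors are closed under composition, shifts and cones of natural transformations. A proper transform is locally coherent by \ref{F2}: take for $U$ any quasi-compact open containing $p(q^{-1}V)$.

The following construction is a variant of the left adjoint $f_+$ of pull-back \cite[\S6.4.5]{SAG}.

\begin{proposition}\label{p:adjoint}
A Tor-finite proper transform $\Phi$ has a locally coherent left adjoint $L$. Every base change $\Phi'$ has a left adjoint $L'$, and the mate $L'v^*\to w^*L$ of $v^*\Phi\cong\Phi'w^*$ is an isomorphism.
\end{proposition}

\begin{proof}
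Put $\Xi=\cK\otimes p^*(-)$. We construct a left adjoint $\ell$ of $\Xi$ which preserves pseudo-coherence and commutes with every base change on $Z$. Then $L=\ell q^*$ has the required properties: for local coherence take $U\supset q(p^{-1}V)$, and for the last claim compose the mates \cite[Lemma~4.7]{BS}.

First let $Z=\Spec A$. Then $\Xi(\D^{\ge0})\subset\Dqc^{\ge-a}$ for some $a$. For a perfect complex $E$ on $K$, the projection formula gives
\[
\RHom(E,\Xi N)=\RHom(E,\cK)\otimes_AN .
\]
So $\RHom(E,\cK)$ has finite Tor-dimension. It is pseudo-coherent by \ref{F2}, hence perfect. By \ref{F1} it follows that $\Xi$ preserves limits, and therefore has a left adjoint $\ell$. If $P$ is pseudo-coherent on $K$, then $\Hom(\ell P,-)=\Hom(P,\Xi(-))$ vanishes on $\D^{\ge m}$ for $m\gg0$ and commutes with uniformly bounded below filtered colimits. So $\ell P$ is pseudo-coherent \cite[\S7.2.4]{HA}.

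Let $g\colon\Spec A'\to\Spec A$ be a morphism from a derived affine scheme, with base change $h\colon K'\to K$. Then $h_*\Xi'\cong\Xi g_*$, and $h_*$ is conservative and preserves limits. So $\Xi'$ preserves limits and has a left adjoint $\ell'$. Passing to left adjoints shows that the mate $\ell'h^*\to g^*\ell$ is invertible. The same argument applies to any further affine base change.

Finally, let $Z$ be arbitrary and let $Z'$ be a derived stack over $Z$. The derived affine $Z'$-schemes whose map to $Z$ factors through a smooth affine chart form a covering sieve, and $\Xi'$ is the limit of the corresponding functors over this sieve. Their left adjoints commute with the transition functors. Hence they assemble to a left adjoint of $\Xi'$ which is computed termwise \cite[Corollary~4.7.4.18]{HA}. This proves all the claims about $\ell$.
\end{proof}

\section{Almost perfect modules}\label{s:ap}

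Let $R$ be a commutative ring and let $B$ be a dg $R$-algebra with $\HH^iB=0$ for $i>c$. Let $\cT=\D(B)$ be the category of right modules, let $G=B$ be its standard generator, and write $|F|=\RHom(G,F)\in\D(R)$.

\subsection{The t-structure}
The \emph{aisle} generated by a set of objects is its closure under colimits and extensions. Let $\cT^{\le0}$ be the aisle generated by $G$. It defines a t-structure with $\cT^{\ge0}=\{F:|F|\in\D^{\ge0}\}$. Its truncation functors commute with filtered colimits, and its heart is a Grothendieck category. An object is \emph{bounded above} if it lies in some $\cT^{\le a}$.

We have $|\cT^{\le0}|\subset\D^{\le c}$. Hence $\bigcap_m\cT^{\le m}=0$, and for each compact $E$ we have $\Hom(E,\cT^{\le-d})=0$ for $d\gg0$.

\begin{definition}\label{d:moderate}
The algebra $B$ is \emph{moderate} if $c$ can be chosen such that, in addition, $|F|\in\D^{\le0}$ implies $F\in\cT^{\le c}$. An object $F\in\cT$ is \emph{almost perfect} if for every $m$ there is a map $E\to F$ from a compact object with cone in $\cT^{\le m}$.
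\end{definition}

For a commutative $R$-algebra $R'$, the category $\cT_{R'}=\D(B\otimes_RR')$ is the category of $R'$-modules in $\cT$. By the bar resolution, such a module lies in $\cT^{\le0}_{R'}$ if and only if its underlying object lies in $\cT^{\le0}$. So base change preserves almost perfect objects, and it preserves moderate algebras with the same constant $c$.

For a set $\cS$ of objects, let $\cS^\flat$ be the subcategory of finite iterated extensions of objects $E[r]$ with $E\in\cS$ and $r\ge0$. The following lemma is well known.

\begin{lemma}\label{l:aisle}
If $\cS$ consists of compact objects, then every object of the aisle generated by $\cS$ is a filtered colimit of objects of $\cS^\flat$. In particular, every compact object of this aisle is a summand of an object of $\cS^\flat$.
\end{lemma}

\begin{proof}
Since $\cS^\flat$ is closed under finite colimits, $\operatorname{Ind}(\cS^\flat)$ is a full subcategory of $\cT$ which is closed under colimits. An extension of two of its objects is the fibre of a map $\colim E_\alpha\to\colim E'_\beta[1]$. By compactness of the $E_\alpha$, it is an iterated filtered colimit of fibres of maps $E_\alpha\to E'_\beta[1]$, and these lie in $\cS^\flat$.
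\end{proof}

\subsection{A finiteness criterion}
Call $F$ \emph{$m$-finite} if $\colim\Hom(F,Y_\alpha)=0$ for every filtered diagram $(Y_\alpha)$ in $\cT^{\ge m}$ with colimit zero. The $m$-finite objects are closed under extensions and summands, and include the compact objects and $\cT^{\le m-1}$. If $F$ is $m$-finite, then $F[1]$ is $(m-1)$-finite, and in particular $m$-finite.

\begin{lemma}\label{l:ap}
\begin{enumerate}
\item An object is almost perfect if and only if it is bounded above and $m$-finite for all $m$. Thus the almost perfect objects form a thick subcategory.
\item If $F$ is almost perfect and $F\otimes_R\kappa(\fp)=0$ for all primes $\fp$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F\in\cT^{\le0}$ is $0$-finite, and let $H=\tau^{\ge0}F$. Then $H$ is a finitely generated object of the heart. Indeed, if $H$ is a filtered union of subobjects $H_\alpha$, then some $F\to H/H_\alpha$ vanishes, so $H=H_\alpha$.

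(a) Necessity is clear. For sufficiency we may assume $F\in\cT^{\le0}$. By Lemma~\ref{l:aisle} and finite generation of $H$, there is a map $E\to F$ with $E\in\{G\}^\flat$ such that $\tau^{\ge0}E\to H$ is surjective. Its cone lies in $\cT^{\le-1}$ and is again $m$-finite for all $m$. Now iterate.

(b) If $F\ne0$, we may assume that $F\in\cT^{\le0}$ and $H\ne0$. Then $H$ has a simple quotient, on which $R$ acts through some $\kappa(\fp)$ by Schur's lemma. So $\tau^{\ge0}(F\otimes_R\kappa(\fp))=(H/\fp H)_\fp$ is non-zero.
\end{proof}

Let $\widetilde B$ be a second dg $R$-algebra with bounded above cohomology.

\begin{lemma}\label{l:functor}
Let $\Theta\colon\D(B)\to\D(\widetilde B)$ be continuous, and assume that $\Theta G$ is bounded above and $m$-finite. Then $\Theta N$ is $m$-finite for every almost perfect $N\in\cT^{\le0}$. In particular, if $\Theta G$ is almost perfect, then $\Theta$ preserves almost perfect objects.
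\end{lemma}

\begin{proof}
If $\Theta G\in\D(\widetilde B)^{\le a}$, then $\Theta(\cT^{\le0})\subset\D(\widetilde B)^{\le a}$. Choose $E\to N$ with $E$ compact and cone in $\cT^{\le-r}$, where $r\ge1$ and $a-r<m$. Then $\Theta$ takes the cone to an $m$-finite object. Since $E\in\cT^{\le0}$, the object $\Theta E$ is $m$-finite by Lemma~\ref{l:aisle}.
\end{proof}

A continuous $R$-linear functor $\Theta\colon\D(B)\to\D(\widetilde B)$ is given by a bimodule. We call $\Theta$ \emph{right finite} if this bimodule is almost perfect over $\widetilde B$, and \emph{left finite} if it is almost perfect over $B$. The right module in question is $\Theta G$. The left module is the one which corresponds to the functor $|\Theta(-)|\colon\D(B)\to\D(R)$. By Lemmas~\ref{l:ap} and~\ref{l:functor} for the opposite algebras, left finite functors are closed under cones and composition, and a left finite functor which vanishes over all residue fields of $R$ is zero.

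\section{Semi-orthogonal decompositions and residue fields}\label{s:abstract}

\begin{setting}\label{set}
Let $B,B_1,\dots,B_n$ be moderate dg $R$-algebras, with a common constant $c$. Put $\cT=\D(B)$ and $\cA_i=\D(B_i)$. Let $\Phi_i\colon\cA_i\to\cT$ be left and right finite functors, and put $P_i=\Phi_i(B_i)$. We call a commutative $R$-algebra $R'$ \emph{good} if the base changes of $\Phi_1,\dots,\Phi_n$ decompose $\cT_{R'}$.
\end{setting}

\subsection{Splitting off the components}
Let $\cC_j\subset\cT$ be the right orthogonal of $\im\Phi_{j+1},\dots,\im\Phi_n$. It is closed under limits. We attempt to construct the projection functors by descending recursion. At \emph{stage $j$} we have the following:
\begin{itemize}
\item $\cC_j$ is closed under colimits and contains $\im\Phi_i$ for $i\le j$;
\item the reflection $\Lambda_j$ onto $\cC_j$ is a continuous $R$-linear endofunctor of $\cT$, and the fibre of $F\to\Lambda_jF$ lies in the hull of the $\im\Phi_i$ with $i>j$;
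\item $\Lambda_j$ is left finite, and $\Lambda_jG$ is bounded above.
\end{itemize}
We start at stage $n$ with $\Lambda_n=\id$. At stage $j$, the object $\Lambda_jG$ is a compact generator of $\cC_j$, and $\RHom(\Lambda_jG,Y)=|Y|$ for $Y\in\cC_j$. For $j\ge1$ consider the condition
\begin{equation}\tag{$\mathrm C_j$}
P_j\text{ is compact in }\cC_j .
\end{equation}
Suppose that it holds. Then $P_j$ lies in the thick subcategory generated by $\Lambda_jG$, so there is an integer $d$ with
\begin{equation}\label{eq:pd}
\Hom(P_j,Y)=0\quad\text{for all }Y\in\cC_j\text{ with }|Y|\in\D^{\le-d}.
\end{equation}
Moreover, the right adjoint $\Psi_j$ of $\Phi_j\colon\cA_j\to\cC_j$ is continuous, hence $R$-linear. Put $\pi_j=\Psi_j\Lambda_j$. The functor
\[
|\pi_j(-)|=\RHom(P_j,\Lambda_j(-))
\]
lies in the thick subcategory generated by $|\Lambda_j(-)|$. So $\pi_j$ is left finite and $|\pi_jG|$ is bounded above. As $B_j$ is moderate, $\pi_jG$ is bounded above. Next consider the condition
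\begin{equation}\tag{$\mathrm V_j$}
\cone(\id\to\pi_j\Phi_j)=0,\qquad\pi_j\Phi_i=0\quad\text{for }i<j .
\end{equation}
It says that $\Phi_j$ is fully faithful and that $\Hom(\im\Phi_j,\im\Phi_i)=0$ for $i<j$. If it holds, then we reach stage $j-1$, with $\cC_{j-1}=\ker\Psi_j$ and $\Lambda_{j-1}=\cone(\Phi_j\pi_j\to\Lambda_j)$. At stage $0$ we let $(\mathrm V_0)$ be the condition $\Lambda_0=0$.

\begin{lemma}\label{l:stages}
The ring $R$ is good if and only if the conditions
\[
(\mathrm C_n),(\mathrm V_n),\dots,(\mathrm C_1),(\mathrm V_1),(\mathrm V_0)
\]
hold one after the other. Any initial segment of these conditions is preserved by base change, and the functors $\Lambda_j$ and $\pi_j$ which it provides commute with base change.
\end{lemma}

\begin{proof}
The conditions are clearly sufficient. If $R$ is good, then $\cC_j=\langle\cC_{j-1},\im\Phi_j\rangle$, and both components are closed under direct sums. So $\Psi_j$ preserves direct sums, which gives $(\mathrm C_j)$. The conditions $(\mathrm V_j)$ are then immediate.

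The analogue of $\cC_j$ over $R'$ consists of the $R'$-modules whose underlying object lies in $\cC_j$. The second claim follows, since adjunctions between continuous $R$-linear functors are preserved by base change.
\end{proof}

If $R$ is good, then $\pi_i\Phi_l=0$ for $i\ne l$, and every $F\in\cT$ is an iterated extension of the objects $\Phi_i\pi_iF$.

\subsection{Gluing along a principal ideal}

\begin{proposition}\label{p:glue}
Let $f\in R$. If $R/fR$ and $R[1/f]$ are good, then $R$ is good.
\end{proposition}

\begin{proof}
For an object $Y$, write $Y/f^r$ for the cone of $f^r\colon Y\to Y$. It is a finite iterated extension of the $R/fR$-modules $Y\otimes_RR/fR$ and $Y\otimes_R\operatorname{Ann}(f)[1]$. In particular, if $Y$ vanishes over $R/fR$, then $Y=Y[1/f]$. So an object which vanishes over both rings is zero.

We verify the conditions of Lemma~\ref{l:stages} in order. The preceding observation takes care of each $(\mathrm V_j)$. Suppose that we are at stage $j\ge1$. Choose $d$ such that \eqref{eq:pd} holds over both $R/fR$ and $R[1/f]$. Let $Y\in\cC_j$ satisfy $|Y|\in\D^{\le-d-1}$, and consider the triangle
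\[
Y_\infty\to Y\to\lim_rY/f^r,\qquad Y_\infty=\lim\bigl(Y\xleftarrow{f}Y\xleftarrow{f}\cdots\bigr).
\]
Here $Y_\infty$ is an $R[1/f]$-module in $\cC_j$ with $|Y_\infty|\in\D^{\le-d}$, so $\Hom(P_j,Y_\infty)=0$. The description of $Y/f^r$ above gives
\[
\Hom(P_j,Y/f^r)=0=\Hom(P_j,(Y/f^r)[-1]).
\]
By the Milnor sequence we conclude that $\Hom(P_j,Y)=0$.

Now choose $E\to P_j$ with $E$ compact and with cone $N\in\cT^{\le-m}$. In the triangle $\Lambda_jE\to P_j\to\Lambda_jN$, the second map vanishes for $m\gg0$ by what we have just shown. So $P_j$ is a summand of $\Lambda_jE$, which proves $(\mathrm C_j)$.
\end{proof}

\subsection{Spreading out}
An almost perfect module is not determined by finitely many data, so the next statement is not a formal limit argument. Its first three steps exploit fullness.

\begin{proposition}\label{p:spread}
Assume that all residue fields of $R$ are good. If a filtered colimit $R_\infty=\colim R_\lambda$ of commutative $R$-algebras is good, then some $R_\lambda$ is good.
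\end{proposition}

\begin{proof}
By Lemma~\ref{l:stages}, every field over $R$ is good. Hence we may replace $R$ by any $R_\lambda$, and we do so finitely many times.

\emph{Step 1: a finite witness of fullness.} Over $R_\infty$, choose $b$ with $\pi_iG\in\cA_i^{\le b}$ for all $i$. Then, over $R_\infty$, the object $G$ lies in the aisle generated by the $P_i[-b]$. Over $R$, choose triangles
\[
N_i\to E_i\to P_i[-b]
\]
with $E_i$ compact and $N_i\in\cT^{\le-1}$. Over $R_\infty$, the object $G$ then lies in the aisle generated by the compact objects $E_1,\dots,E_n,G[1]$. By Lemma~\ref{l:aisle}, it is a summand of an object of $\{E_1,\dots,E_n,G[1]\}^\flat$. This assertion involves finitely many morphisms between compact objects and one identity between them, so it holds over some $R_\lambda$. After replacing $R$, we therefore have:
\begin{enumerate}
\item[$(\dagger)$] $G$ is a summand of a finite iterated extension of objects $P_i[r]$ with $r\ge-b$ and of almost perfect objects of $\cT^{\le-1}$.
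\end{enumerate}
This property is preserved by base change.

\emph{Step 2: a uniform bound on the fibres.} Work over a field $k$ over $R$. Since $k$ is good, there is a least integer $b'\ge b$ with $\pi_iG\in\cA_i^{\le b'}$ for all $i$. Then $\pi_i(\cT^{\le-1})\subset\cA_i^{\le b'-1}$, and $\pi_iP_l$ is either $B_i$ or zero. Applying $\pi_i$ to $(\dagger)$ gives $b'\le\max(b,b'-1)$, so $b'=b$. For $Y\in\cC_j$ we have $\RHom(P_j,Y)=|\pi_jY|$. So with $d=b+c+1$, which does not depend on $k$, we obtain
\begin{equation}\label{eq:uniform}
\Hom(P_j,\cC_j\cap\cT^{\le-d})=0\quad\text{over every field over }R .
\end{equation}

We now verify the conditions of Lemma~\ref{l:stages} in order. Each $(\mathrm V_j)$ asserts the vanishing of left finite functors which vanish over all residue fields, so it holds as soon as the preceding conditions do. It remains to achieve $(\mathrm C_j)$ at stage $j$. Write $\Lambda=\Lambda_j$ and $P=P_j$.

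\emph{Step 3: $\Lambda$ preserves almost perfect objects.} The object $\Lambda G$ is bounded above, hence $m$-finite for $m\gg0$. Suppose that it is $m$-finite. By Lemma~\ref{l:functor}, the functor $\Lambda$ takes almost perfect objects of $\cT^{\le-1}$ to $(m-1)$-finite objects. Each $\Lambda P_i$ is either $P_i$ or zero, and so is almost perfect. By $(\dagger)$, the object $\Lambda G$ is $(m-1)$-finite. By induction $\Lambda G$ is almost perfect, and Lemma~\ref{l:functor} gives the claim.

\emph{Step 4: compactness.} A map $E\to P$ from a compact object gives a triangle
\[
\Lambda E\to P\xrightarrow{\varphi}Y
\]
in $\cC_j$, where $Y$ is almost perfect by Step~3. By choosing $E$ suitably we can place $Y$ in any given $\cT^{\le-m}$. Since \eqref{eq:pd} holds over $R_\infty$, we may fix $E$ such that $\varphi$ vanishes over $R_\infty$. Next choose $d'\ge d$ with
\begin{equation}\label{eq:E}
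\Hom(E\oplus E[1],\cT^{\le-d'})=0 .
\end{equation}
By adjunction, this remains true after any base change. Choose a second triangle
\[
\Lambda E'\to P\xrightarrow{\psi}Y'
\]
of the same kind, with $Y'\in\cT^{\le-d'}$. As $E'$ is compact, the composite $E'\to P\to Y$ vanishes over some $R_\lambda$, and we may assume that it vanishes over $R$. Then $\Lambda E'\to P\to Y$ vanishes as well, so $\varphi=\beta\psi$ for some $\beta\colon Y'\to Y$. By \eqref{eq:E} we have $\Hom(\Lambda E,Y')=0$, so $\psi=\alpha\varphi$ for some $\alpha\colon Y\to Y'$.

Over any residue field of $R$, the outer terms of the exact sequence
\[
\Hom(\Lambda E[1],Y')\to\Hom(Y,Y')\to\Hom(P,Y')
\]
vanish by \eqref{eq:E} and \eqref{eq:uniform}. So $\alpha$ vanishes over every residue field. By Lemma~\ref{l:ap}(b), applied to its cone, the endomorphism $1-\beta\alpha$ of $Y$ is invertible. But $(1-\beta\alpha)\varphi=0$. Hence $\varphi=0$, and $P$ is a summand of $\Lambda E$. This proves $(\mathrm C_j)$.
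\end{proof}

\subsection{Detection on residue fields}

\begin{theorem}\label{t:abstract}
In Setting~\ref{set}, the ring $R$ is good if and only if all its residue fields are good.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{l:stages}. Suppose that the residue fields are good and $R$ is not. By Proposition~\ref{p:spread} and Zorn's lemma, there is an ideal $I$ which is maximal among those for which $R/I$ is not good. Replace $R$ by $R/I$. Then $R\neq0$, and $R/fR$ is good for all $f\ne0$.

By Proposition~\ref{p:glue}, we obtain a contradiction once we find $f\ne0$ such that $R[1/f]$ is good. If $R$ is not reduced, take $f$ nilpotent, so that $R[1/f]=0$. If $R$ is reduced, let $\fp$ be a minimal prime. Then $\kappa(\fp)=\colim_{f\notin\fp}R[1/f]$, and Proposition~\ref{p:spread} provides $f$.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Tame stacks}
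For schemes, the following lemma is contained in Neeman's work \cite[Theorem~3.2]{N22}.

\begin{lemma}\label{l:tame}
Let $Y$ be tame over $\Spec R$, and let $G$ be a compact generator of $\Dqc(Y)$. Then $B=\RHom(G,G)$ is moderate, and the equivalence $\Dqc(Y)\simeq\D(B)$ takes pseudo-coherent complexes to almost perfect modules.
\end{lemma}

\begin{proof}
By the Keel--Mori theorem and its proof \cite[\S6]{R13}, there is a quasi-compact and quasi-separated coarse space $\rho\colon Y\to M$, together with an \'etale surjection $M_1\to M$ from an affine scheme such that $Y_1=Y\times_MM_1$ has a finite locally free cover $g\colon U\to Y_1$ by an affine scheme. Every morphism from an affine scheme to $M$ is quasi-affine. So $\rho$ and $Y_1$ are concentrated, and $G|_{Y_1}$ is a compact generator.

We claim that $F$ is bounded below if $\RHom(G,F)$ is. For algebraic spaces this is \cite[Tag~0GFE, \emph{Detecting boundedness}]{SP}. In general, the assumption implies that $\RHom(E,F)$ is bounded below for every perfect $E$. Taking for $E$ the tensor product of $G$ with the pull-back of a compact generator of $\Dqc(M)$, we see that $\rho_*(G^\vee\otimes F)$ is bounded below. Hence so is $\RHom(G|_{Y_1},F|_{Y_1})$. As $g_*\cO_U$ is a vector bundle, $\RG(U,F)=\RG(Y_1,g_*\cO_U\otimes F)$ is bounded below. This proves the claim.

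Let $\cT^{\le0}$ and $\cT^{\ge0}$ refer to the t-structure generated by $G$. Since $\cT^{\ge0}$ is closed under direct sums, the claim gives $\cT^{\ge0}\subset\Dqc^{\ge-a}$ for some $a$. Taking orthogonals and enlarging $a$, we get
\begin{equation}\label{eq:equivalent}
\Dqc^{\le-a}\subset\cT^{\le0}\subset\Dqc^{\le a}.
\end{equation}
So a pseudo-coherent complex is bounded above and $m$-finite for all $m$, hence almost perfect.

The cohomology of $B$ is bounded because $Y$ is concentrated. Suppose that $|F|\in\D^{\le0}$. The objects $N$ with $\RG(Y,N\otimes F)\in\D^{\le0}$ include the aisle generated by $G^\vee$. Let $h\colon U\to Y$ be the flat cover above. By \eqref{eq:equivalent} for the generator $G^\vee$, this aisle contains $h_*\cO_U[a']$ for some $a'$ independent of $F$. Thus $\RG(U,F)\in\D^{\le a'}$, and so $F\in\Dqc^{\le a'}\subset\cT^{\le a+a'}$.
\end{proof}

\begin{lemma}\label{l:affine}
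Let $\Phi_i\colon\Dqc(Z_i)\to\Dqc(X)$ be proper transforms over $S$, and let $t\colon S_2\to S_1$ be an affine morphism of schemes over $S$. If the transforms give a decomposition over $S_1$, then they do so over $S_2$. The converse holds if $t$ is given by a field extension.
\end{lemma}

\begin{proof}
We also write $t$ for its base changes. The transforms commute with $t^*$ and $t_*$, so
\[
\RHom(\Phi_it^*F,\Phi_jF')=\RHom(\Phi_iF,\Phi_jt_*F').
\]
The objects $t^*F$ generate, since $t_*$ is conservative. So full faithfulness and semi-orthogonality ascend. Fullness ascends because the hull is localizing and contains all pull-backs. For a field extension, every object $F$ is a summand of $t_*t^*F$, so all three properties descend.
\end{proof}

\begin{theorem}\label{t:tame}
Let $Z_1,\dots,Z_n,X$ be tame over $S$, and let $\Phi_i\colon\Dqc(Z_i)\to\Dqc(X)$ be proper transforms. If they give a decomposition after a surjective base change $S'\to S$ with $S'$ a scheme, then they decompose $\Dqc(X)$.
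\end{theorem}

\begin{proof}
Let $T=\Spec R\to S$ be smooth. Choose compact generators $G_i$ on $Z_{i,T}$ and $G$ on $X_T$ by \ref{F1}. Their endomorphism algebras $B_i$ and $B$ are moderate by Lemma~\ref{l:tame}. Let $(p,q,\cK)$ be the data defining $\Phi_{i,T}$. The complex $\Phi_{i,T}(G_i)$ is pseudo-coherent by \ref{F2}, so $\Phi_{i,T}$ is right finite. By the projection formula,
\[
\RHom(G,\Phi_{i,T}G_i)=\RHom\bigl(G_i^\vee,p_*(\cK\otimes q^*G^\vee)\bigr)
\]
as left $B_i$-modules. So $\Phi_{i,T}$ is left finite, by \ref{F2} and Lemma~\ref{l:tame} for the generator $G_i^\vee$. We are thus in Setting~\ref{set}.

Each residue field of $R$ has an extension $k$ such that $\Spec k\to S$ lifts to $S'$. The lift is an affine morphism, because $S'$ is a scheme. By Lemma~\ref{l:affine}, the residue field is good. By Theorem~\ref{t:abstract}, the $\Phi_{i,T}$ decompose $\Dqc(X_T)$.

It remains to pass to the limit over $T$, as in \cite{AE}. For every stack $Y$ over $S$, smooth descent gives $\Dqc(Y)=\lim_T\Dqc(Y_T)$. Hence the $\Phi_i$ are fully faithful, their images are semi-orthogonal, and membership in $\im\Phi_i$ can be tested over the schemes $T$. Consider the category of filtrations $0=F_{n+1}\to F_n\to\dots\to F_1$ with $\cone(F_{i+1}\to F_i)\in\im\Phi_i$. It is the limit of the corresponding categories over $T$. The functor $F_\bullet\mapsto F_1$ is an equivalence over each $T$, since we have a decomposition there. So it is an equivalence over $S$, which proves fullness.
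\end{proof}

\begin{corollary}
Let $f\colon X\to S$ be a proper, concentrated and pseudo-coherent morphism of algebraic stacks. Let $E_1,\dots,E_n$ be pseudo-coherent complexes on $X$ which restrict to a full exceptional collection of perfect complexes on each derived geometric fibre. Then the functors $E_i\otimes f^*(-)$ decompose $\Dqc(X)$.
\end{corollary}

\begin{proof}
The derived category of each fibre is compactly generated by its perfect complexes, so the collection decomposes it. Apply Theorem~\ref{t:tame} with $Z_i=S$.
\end{proof}

\subsection{Tor-finite transforms}
For general stacks there may be no non-zero compact objects. We use the left adjoints of Proposition~\ref{p:adjoint} instead.

\begin{setting}\label{set2}
Let $\Phi_i\colon\Dqc(Z_i)\to\Dqc(X)$, for $1\le i\le n$, be Tor-finite proper transforms over $S$. Let $u\colon S'\to S$ be a morphism of algebraic stacks such that one of the following holds:
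\begin{enumerate}[label=(\roman*)]
\item the $Z_i$ and $X$ are quasi-separated, and each of their points specializes to a point lying over the image of $u$;
\item $u$ is surjective and $S$ is locally noetherian;
\item $u$ is faithfully flat.
\end{enumerate}
\end{setting}

For example, (i) holds if $S$ is quasi-compact and quasi-separated, the $Z_i$ and $X$ are proper over $S$, and the image of $u$ contains the closed points. Pull-back along $u$ need not be conservative, but it does detect the vanishing of locally coherent functors.

\begin{lemma}\label{l:conservative}
In Setting~\ref{set2}, let $Y,W\in\{Z_1,\dots,Z_n,X\}$ and let $w\colon W'\to W$ be the projection. If $\Theta\colon\Dqc(Y)\to\Dqc(W)$ is locally coherent and $w^*\Theta=0$, then $\Theta=0$.
\end{lemma}

\begin{proof}
In case (iii) the functor $w^*$ is conservative. The same is true in case (ii). Indeed, suppose that $w^*F=0$, and let $\Spec A\to W$ be a smooth chart lying over a smooth chart $\Spec R\to S$. Each residue field of $R$ has an extension which lifts to $S'$, so $F|_A\otimes_R\kappa(\fp)=0$ for all $\fp$. The residue fields of the noetherian ring $R$ generate $\D(R)$ as a localizing subcategory \cite{N92}, so $F|_A=0$.

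In case (i), let $\Spec A\to W$ be smooth and let $\fp\subset A$ lie over the image of $u$. Let $V$ be the image of $\Spec A$, and choose $\iota\colon U\to Y$ as in Definition~\ref{d:coherent}. Since $Y$ is quasi-separated, $\iota_*$ is continuous and $\iota^*\iota_*=\id$. For a pseudo-coherent complex $P$ on $U$, the complex $(\Theta\iota_*P)|_A$ is pseudo-coherent and its fibre at $\fp$ vanishes. By Nakayama's lemma it vanishes over $A_\fp$. By Lemma~\ref{l:generate}, the same then holds for every $P\in\Dqc(U)$. But $(\Theta F)|_V=(\Theta\iota_*\iota^*F)|_V$, so $\Theta F$ vanishes over $A_\fp$ for all $F$.

As $W$ is quasi-separated, generizations lift along its smooth charts. Hence the flat morphisms $\Spec A_\fp\to W$ considered here are jointly surjective, and $\Theta F=0$.
\end{proof}

\begin{theorem}\label{t:torfinite}
Statements \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{C} hold in Setting~\ref{set2}.
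\end{theorem}

\begin{proof}
Let $L_i$ be the left adjoint of $\Phi_i$, and put $Q_i=\fib(\id\to\Phi_iL_i)$. The functors
\[
\cone(L_i\Phi_i\to\id),\qquad L_j\Phi_i\quad(i>j),\qquad Q_n\cdots Q_1
\]
are locally coherent. They commute with base change, by Proposition~\ref{p:adjoint} and the compatibility of units and counits with mates \cite[Lemma~4.6]{BS}. By Lemma~\ref{l:conservative}, each of them vanishes if its counterpart over $S'$ does.

The first vanishes if and only if $\Phi_i$ is fully faithful. In that case $\im\Phi_i$ is admissible, since $\Phi_i$ has both adjoints. The second vanishes if and only if $\Hom(\im\Phi_i,\im\Phi_j)=0$. This proves (a) and (b).

If the $\Phi'_i$ decompose $\Dqc(X')$, then $Q'_i$ kills $\im\Phi'_i$ and is the identity on $\im\Phi'_l$ for $l>i$. Hence $Q'_n\cdots Q'_1=0$, and therefore $Q_n\cdots Q_1=0$. The cone of $Q_iF\to F$ lies in $\im\Phi_i$, so every object lies in the hull of the $\im\Phi_i$. This proves (c).
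\end{proof}

\subsection{Counterexamples}
The first example shows that Tor-finiteness cannot simply be omitted from Theorem~\ref{C}(b). So Theorem~\ref{B} has no analogue for semi-orthogonality alone.

\begin{example}\label{e:dvr}
Let $k$ be a field and $R=k[[t]]$. Let $X$ be the second Hirzebruch surface over $R$, let $C$ be its negative section, and put $\cL=\cO(C)$. Then $\RG(X,\cO)=R$ and $\RHom(\cL,\cO)=0$, and $\RHom(\cO,\cL)=R\oplus R[-1]$ has generators $e_0\colon\cO\to\cL$ and $e_1\colon\cO\to\cL[1]$. Put
\begin{align*}
P&=\cone\Bigl(e_0-te_1\colon\bigoplus_{m\ge0}\cO[m]\to\bigoplus_{m\ge0}\cL[m]\Bigr),\\
N&=\cone\Bigl(e_0-e_1\colon\bigoplus_{m\ge-1}\cO[m]\to\bigoplus_{m\ge0}\cL[m]\Bigr),
\end{align*}
where $e_0$ is omitted on the summand $\cO[-1]$. For an $R$-module $M$, the defining triangle of $N$ gives
\[
\RHom(\cL,N\otimes M)=\bigoplus_{m\ge0}M[m]=\RHom(\cO,N\otimes M).
\]
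Under these identifications $e_0^*$ is the identity, and $e_1^*$ maps $\Hom(\cL[m+1],N\otimes M)=M$ identically to $\Hom(\cO[m],N\otimes M)=M$ for $m\ge0$.

The complexes $P$ and $Q=\bigoplus_{r\ge1}N\otimes(R/t^r)[r]$ are pseudo-coherent. So $\Phi_1=Q\otimes_R-$ and $\Phi_2=P\otimes_R-$ are proper transforms $\D(R)\to\Dqc(X)$. On the generic fibre $Q$ vanishes. On the closed fibre, $P$ is a sum of shifts of the perfect complex $\cone(e_0)$, which is left orthogonal to $N$, and $Q$ is a sum of shifts of $N$. Thus $\im\Phi_1,\im\Phi_2$ is semi-orthogonal on both fibres.

Now take $M=\bigoplus_{r\ge1}R/t^r$. Then $N\otimes M$ is a summand of $\Phi_1(\bigoplus_rR[-r])$, and $\Hom(P,N\otimes M[1])$ contains the cokernel of
\[
\prod_{m\ge0}M\to\prod_{m\ge0}M,\qquad(x_m)\mapsto(x_m-tx_{m+1}).
\]
Let $y_m$ be the element $1$ of the summand $R/t^{m+1}$. If $(x_m)$ mapped to $(y_m)$, then the component of $x_0$ in $R/t^{m+1}$ would be $t^m\ne0$ for every $m$, which is impossible in a direct sum. So $\im\Phi_1,\im\Phi_2$ is not semi-orthogonal.
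\end{example}

\begin{example}\label{e:easy}
\begin{enumerate}
\item Surjectivity is needed. If $u$ misses a point $\Spec k\to S$, take $X=\Spec k$ and $Z_1=\varnothing$. The zero transform decomposes $\Dqc(X')=0$, but not $\Dqc(X)$.
\item The fibres must be derived. Take $S=X=\Spec k[\varepsilon]/(\varepsilon^2)$ and let $\Phi_1$ be push-forward from the closed point. It is not fully faithful, although the transform between the underived fibres is the identity.
\item Almost perfectness over the $B_i$ is needed in Theorem~\ref{A}. Let $R$ be a non-discrete valuation ring of rank one with maximal ideal $\mathfrak m$, let $0\ne a\in\mathfrak m$, and put $M=\mathfrak m/a\mathfrak m$. Since $\mathfrak m$ is flat and idempotent, both derived fibres of $M$ vanish. Let $B=\left(\begin{smallmatrix}R&M\\0&R\end{smallmatrix}\right)$, and order its two standard projective modules so that $\Hom(P_2,P_1)=M$. The functors $P_i\otimes_R-$ are right finite and decompose both fibres, but their images are not semi-orthogonal.
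\end{enumerate}
\end{example}

\end{document}
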